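\documentclass[12pt]{iopart}

\usepackage{iopams}

\newcommand{\prt}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\trc}{\mathrm{tr}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Polarization modulations for the Manakov system]
{On modulations of polarization for the Manakov system and their validity for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modulations of polarization are studied for the defocusing Manakov system with any number $N$ of
components. Kamchatnov (arXiv:1401.3828) derived one Whitham equation for the orientation of the
polarization by formal averaging over two-component waves of constant density and zero flux. We find
all $N(N-1)$ such equations and prove them for weak limits of arbitrary solutions of bounded energy,
with no assumption on the form or the stability of the oscillations. For localized partially polarized
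data we also solve them, uniformly in time. The total degree of polarization never falls below its
initial value, and the polarization is given by a fixed solution of the $N$-wave system, up to an error
bounded by the increase of this degree. For $N=2$ the equations have two Riemann invariants. For
$N\geq3$ they cannot in general be diagonalized.
\end{abstract}

\maketitle

\section{Introduction}

Whitham's method \cite{whitham} replaces a slowly modulated wave train by first-order equations for its
parameters. For the defocusing nonlinear Schr\"odinger (NLS) equation these equations are diagonal,
with the branch points of the spectral curve as Riemann invariants \cite{fl,pavlov}, and the limit of
small dispersion has been analysed rigorously \cite{jlm}. The theory is much less complete for the
Manakov system \cite{manakov}, which describes multicomponent condensates and polarized light in
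fibres. Its periodic solutions were constructed in \cite{wright13,kamch13}. Kamchatnov \cite{kamch14}
identified these two constructions and derived modulation equations for two subfamilies, the density
waves and the polarization waves of constant density and zero flux. Formal equations for the branch
points follow from Krichever's general scheme \cite{krichever}. For plane waves they were studied by
Wright \cite{wright95} and recently by Adriazola and Biondini \cite{ab}, who describe the general
theory as largely open. Justification is difficult because counterflowing waves are modulationally
unstable \cite{fmmw}. The validity theorem of \cite{bks} for coupled NLS equations requires analytic
data and is local in the slow time.

The branch points cannot describe a modulation completely. The $N$-component system is invariant under
$U(N)$, and this group does not change the spectral curve. Hence the $N(N-1)$ parameters which orient a
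wave in polarization space need equations of their own. One of them was obtained formally in
\cite{kamch14} for the special polarization waves. The aim of this paper is to find all of them, to
prove them, and to solve them. In Section 2 we derive a matrix identity and compute the mean values for
the general mixed density--polarization wave. In Section 3 we show that the averaged density and
current matrices always commute (Theorem 1), which gives the required equations. We then determine the
polarization at arbitrarily large times in terms of the populations of the local modes (Theorems 2 and
3). These theorems continue to hold after wave breaking and after the onset of instability. They do not
determine the populations themselves, and we do not justify the equations for the branch points.

Several ideas are borrowed. Alignment of a charge with its current is a familiar constitutive relation
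in non-Abelian fluid dynamics \cite{bistrovic}. Here it is deduced from a local form of the Yangian
conservation law \cite{mrsz}, by compensated compactness \cite{murat} and M\"uller's blow-up argument
\cite{muller}. Our factorizations belong to Potapov's theory of multiplicative integrals
\cite{potapov}, where uniqueness for densities of rank one is classical \cite{brodskii}. Lemma 3 below
is an analytic counterpart of the geometry of ``diamonds'' in Euclidean buildings \cite{klp}, and Lemma
4 uses a refactorization of the kind known from Yang--Baxter maps \cite{veselov}. The use of hyperbolic
space to recover a path up to retraced pieces is due to Hambly and Lyons \cite{hl}. The relation of the
$N$-wave system to the Darboux--Egoroff equations and to non-diagonalizable hydrodynamic systems is
known from \cite{dubrovin,ferapontov}.

\section{Periodic solutions}

We write the Manakov system in the slow variables,
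\begin{equation}\label{eq1}
i\ve\psi_t+\frac12\ve^2\psi_{xx}-\rho\psi=0,\qquad \psi\in\mathbb{C}^N,\qquad \rho=|\psi|^2,
\end{equation}
so that the modulation limit is $\ve\to0$. The norm of a matrix always means its operator norm.

\subsection{Conservation laws}

The density and current matrices are
\begin{equation}\label{eq2}
Q=\psi\psi^\dagger,\qquad J=\frac{\ve}{2i}\left(\psi_x\psi^\dagger-\psi\psi_x^\dagger\right).
\end{equation}
Differentiating them with the help of (\ref{eq1}), we get
\begin{equation}\label{eq3}
Q_t+J_x=0,\qquad
J_t+\left(\ve^2\psi_x\psi_x^\dagger-\frac{\ve^2}4Q_{xx}\right)_x+\rho_xQ=0.
\end{equation}
Direct multiplication gives $[Q,J]=-i\ve\{\rho_xQ-\frac12(\rho Q)_x\}$. Elimination of $\rho_xQ$ shows
that the commutator is $\ve$ times a divergence,
\begin{equation}\label{eq4}
[Q,J]=i\ve\left\{J_t+\left(\ve^2\psi_x\psi_x^\dagger+\frac12\rho Q-\frac{\ve^2}4Q_{xx}\right)_x\right\}.
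\end{equation}

\subsection{Mean values for density--polarization waves}

In this subsection $N=2$ and $\ve=1$. The waves of \cite{wright13,kamch13,kamch14} have the form
$\psi=e^{iV\xi-i\chi t}f(\xi)$, where $\xi=x-Vt$ and $f''=(2\rho-2\chi-V^2)f$. We write
$Q=\frac12(\rho I+\mathbf{S}\cdot\bsigma)$, where $\bsigma$ denotes the Pauli matrices and $\mathbf{S}$
is the Stokes vector. The equation for $f$ has the integrals
\begin{equation}\label{eq5}
\eqalign{
&D=|f'|^2-\rho^2+(2\chi+V^2)\rho,\\
&C=J-VQ=\frac1{2i}(f'f^\dagger-ff'^\dagger)=-\frac12(AI+R\,\mathbf{s}\cdot\bsigma).}
\end{equation}
The last equality defines $A$, $R$ and the unit vector $\mathbf{s}$, and we assume that $R>0$.
Evaluation of $\trc C^2$ gives
$$
\frac14\rho'^2=\rho^3-(2\chi+V^2)\rho^2+D\rho-R^2=\prod_{i=1}^3(\rho-\rho_i),
$$
so that $R^2=\rho_1\rho_2\rho_3$ and $\rho$ is the usual elliptic function oscillating between the two
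smaller roots $\rho_1\leq\rho_2$. From $\trc(CQ)=\rho\,\trc C$ we get
$\mathbf{s}\cdot\mathbf{S}=\rho\cos\gamma$, where $\cos\gamma=A/R$. Thus $\mathbf{S}$ moves on a cone
with axis $\mathbf{s}$. The angle $\gamma$ is that of \cite{kamch14}, and the parameter $\beta$ of that
paper is the polar angle of $\mathbf{s}$.

Since $[Q,J]=[Q,C]$, averaging of (\ref{eq4}) over $\xi$ gives $[\langle Q\rangle,C]=0$. Hence the mean
Stokes vector is $\langle\rho\rangle\cos\gamma\,\mathbf{s}$ and its mean current is
$(V\langle\rho\rangle\cos\gamma-R)\,\mathbf{s}$. For $\cos\gamma\neq0$ their ratio is
\begin{equation}\label{eq6}
c=V-\frac{\sqrt{\rho_1\rho_2\rho_3}}{\langle\rho\rangle\cos\gamma},\qquad
\langle\rho\rangle=\rho_3-(\rho_3-\rho_1)\frac{E(m)}{K(m)},
\end{equation}
where $K$, $E$ are the complete elliptic integrals and $m=(\rho_2-\rho_1)/(\rho_3-\rho_1)$.

\section{Modulation theory}

\subsection{Whitham equations for the polarization}

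We first show that the mean density and current commute for every family of solutions, whether or not
it resembles a periodic wave.

\begin{theorem}
Let $\psi^\ve$ be smooth solutions of (\ref{eq1}) in a bounded rectangle of the $(x,t)$ plane, with
$\int(\ve^2|\psi_x|^2+\rho^2)\,dx$ bounded uniformly in $t$ and $\ve$. Along a subsequence $\ve\to0$
the matrices $Q$ and $J$ converge weakly in $L^2$ and $L^{4/3}$, respectively. Every such limit
$(\bar Q,\bar J)$ satisfies
\begin{equation}\label{eq7}
\bar Q_t+\bar J_x=0,\qquad [\bar Q,\bar J]=0,
\end{equation}
the first equation in the sense of distributions and the second almost everywhere.
\end{theorem}

By conservation of energy, the hypothesis holds in every rectangle for data of bounded energy on the
line or on a fixed circle.

\medskip\noindent{\it Proof.}
Uniformly in $t$, the matrix $Q$ is bounded in $L^2$ and $J$ is bounded in $L^{4/3}$, by H\"older's
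inequality. This gives weak compactness and the first equation. Let $\Om$ be the potential with zero
mean defined by $\Om_x=Q$, $\Om_t=-J$. It is uniformly H\"older continuous in $x$ with exponent $1/2$.
Comparing it with its average over an $x$-interval of small length $r$, we find
$$
\|\Om(x,t)-\Om(x,t')\|\leq\mathrm{const}\,(r^{1/2}+|t-t'|/r).
$$
So the potentials are equicontinuous and converge uniformly to a potential $\bar\Om$ of the limit. We
have
$$
\prt_x[\Om,\Om_t]-\prt_t[\Om,\Om_x]=-2[Q,J],
$$
and by (\ref{eq4}) the right-hand side tends to zero in distributions. On the left, uniformly
convergent factors multiply weakly convergent ones. Therefore
\begin{equation}\label{eq8}
\prt_x[\bar\Om,\bar\Om_t]-\prt_t[\bar\Om,\bar\Om_x]=0.
\end{equation}

Almost every point is an $L^{4/3}$ Lebesgue point of $\nabla\bar\Om$. Take such a point as the origin.
The functions $r^{-1}\bar\Om(rx,rt)$, with their means over the unit disc subtracted, also satisfy
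(\ref{eq8}). As $r\to0$ they converge to $x\bar Q(0)-t\bar J(0)$ in $W^{1,4/3}$, and hence in $L^4$ by
Sobolev's inequality. The linear function therefore satisfies (\ref{eq8}), which means that
$[\bar Q(0),\bar J(0)]=0$. \hfill$\Box$

\medskip
Consider a region where $\bar Q$ and $\bar J$ are continuously differentiable and $\bar Q$ has distinct
eigenvalues $n_1>\dots>n_N$, with orthonormal eigenvectors $u_a$. We call $n_a$ the populations of the
local modes. By Theorem 1, $\bar Ju_a=j_au_a$ with real $j_a$. The diagonal and off-diagonal entries of
$\bar Q_t+\bar J_x=0$ in this basis are
\begin{equation}\label{eq9}
n_{a,t}+j_{a,x}=0,\qquad u_a^\dagger(\prt_t+c_{ab}\prt_x)u_b=0,\qquad
c_{ab}=\frac{j_a-j_b}{n_a-n_b}\quad(a\neq b).
\end{equation}
The second group consists of $N(N-1)$ real equations, one for each orientation parameter. For $N=2$ we
write $u_1u_1^\dagger=\frac12(I\pm\mathbf{s}\cdot\bsigma)$, and they become
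\begin{equation}\label{eq10}
\mathbf{s}_t+c\,\mathbf{s}_x=0,\qquad c=c_{12}.
\end{equation}
Both angles of the axis $\mathbf{s}$ are thus Riemann invariants. Wherever the limit has the mean
values of a wave of Section 2.2, their velocity is given by (\ref{eq6}).

For a polarization wave of constant density, zero flux and wave number $k$ we have $R=\rho k/2$ and
$V=\frac12k\cos\gamma$. Then $c=2r_1r_2/(r_1+r_2)$ with $r_{1,2}=V\pm k/2$, which is the velocity found
in \cite{kamch14}. The invariant given there is $[r_1r_2/(r_1-r_2)]^2\cos\beta$, whereas (\ref{eq10})
gives $\cos\beta$ itself. The equations $r_{i,t}+r_ir_{i,x}=0$ of \cite{kamch14} imply
$$
(\prt_t+c\,\prt_x)\ln\left|\frac{r_1r_2}{r_1-r_2}\right|=\frac{(r_1r_2)_x}{r_1+r_2},
$$
so the two results agree when $(r_1r_2)_x=0$. The mean momentum flux of this wave is
$\rho^2/2-\rho r_1r_2$. Hence this is exactly the condition under which constant density and zero flux
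are compatible with conservation of momentum.

\subsection{Solution for arbitrary times}

Now let $\psi$ be a solution of Schwartz class on the line. Its mass $M=\int\rho\,dx$ and energy
$\mathcal{E}=\int(\ve^2|\psi_x|^2+\rho^2)\,dx$ are conserved. Since the cloud may spread indefinitely,
we label a point by the fraction $\mu$ of the mass to its left and put
\begin{equation}\label{eq11}
\Om^\ve_t(\mu)=\int_{-\infty}^xQ\,dx',\qquad \mu M=\int_{-\infty}^x\rho\,dx'.
\end{equation}
This function has Lipschitz constant $M$, so any sequence with bounded masses has a uniformly
convergent subsequence. Passing to the limit averages out the fast oscillations. In particular, if $Q$
converges weakly in $L^1(\mathbb{R})$ to $\bar Q$, the limit is a reparametrization of
$\int_{-\infty}^x\bar Q\,dx'$.

By a {\it curve} we mean a Lipschitz map $\Om$ from $[0,1]$ to the Hermitian matrices with $\Om(0)=0$.
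If $n_1\geq\dots\geq n_N$ are the eigenvalues of $\Om'$, its {\it mass coordinates} and their partial
sums are
\begin{equation}\label{eq12}
y_a(\mu)=\int_0^\mu n_a\,d\mu',\qquad Y_p=y_1+\dots+y_p.
\end{equation}
In terms of $x$, the $y_a$ are the integrated populations. A curve is {\it regular} if the $n_a$ are
distinct almost everywhere and the eigenvectors can be chosen absolutely continuous. For example, a
regular limit is produced by the modulated polarization wave
$$
\psi(x,0)=\sum_a\sqrt{n_a(x)}\,u_a(x)\,e^{iS_a(x)/\ve}
$$
with orthonormal $u_a$, provided $u_a'\in L^1$, and $n_1>\dots>n_N$ and $S_a'\neq S_b'$ $(a\neq b)$
almost everywhere.

Let $\Om_0$ be a regular curve with mass coordinates $y^0$. We put $\tau=y^0(1)$ and
\begin{equation}\label{eq13}
\mathcal{D}=\{y\in\mathbb{R}^N:\ 0\leq y_p-y_{p+1}\leq\tau_p-\tau_{p+1}\ \mbox{for}\ p<N\}.
\end{equation}
For $y_1\geq\dots\geq y_N$ we define $\hat y\in\mathcal{D}$ by $\hat y_N=y_N$ and
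$\hat y_p-\hat y_{p+1}=\min\{y_p-y_{p+1},\tau_p-\tau_{p+1}\}$. We write $\prt_a=\prt/\prt y_a$.

\begin{theorem}
Suppose that $\ve^2\mathcal{E}\to0$ and that $\Om^\ve_0$ converges uniformly to a regular curve
$\Om_0$. There is a function $\omega$ from $\mathcal{D}$ to the Hermitian matrices, depending only on
$\Om_0$, with the following properties.

{\rm(a)} It satisfies $\|\omega(y)-\omega(\tilde y)\|\leq\max_a|y_a-\tilde y_a|$ and solves the problem
\begin{equation}\label{eq14}
\prt_a\omega\,\prt_b\omega=\delta_{ab}\,\prt_a\omega,\qquad \trc\prt_a\omega=1,\qquad
\omega(y^0(\mu))=\Om_0(\mu),
\end{equation}
the differential equations holding almost everywhere. Any Hermitian $C^2$ solution of (\ref{eq14}) on
$\mathcal{D}$ equals $\omega$.

{\rm(b)} Let $t_\ve\in\mathbb{R}$ be arbitrary, and let $\Om$ be a uniform limit of a subsequence of
$\Om^\ve_{t_\ve}$, with mass coordinates $y$. Then the numbers $\Delta_p=Y_p(1)-(\tau_1+\dots+\tau_p)$
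satisfy
\begin{equation}\label{eq15}
0\leq\Delta_p\leq\tau_{p+1}+\dots+\tau_N.
\end{equation}

{\rm(c)} With $\Delta=\sum_p\Delta_p$, for all $\mu$ we have
\begin{equation}\label{eq16}
\|\Om(\mu)-\omega(\hat y(\mu))\|\leq3\Delta.
\end{equation}

{\rm(d)} If $\Om$ is regular, then $\Delta=0$ and $\Om(\mu)=\omega(y(\mu))$.
\end{theorem}

Part (b) says that the total population of the $p$ locally dominant modes is never below its initial
value. In this sense the field cannot depolarize, however long an instability acts. Part (d) solves
(\ref{eq9}) in terms of the populations, and it does so even if the limit has been singular at
intermediate times. Equations (\ref{eq14}) are the $N$-wave system in potential form, as shown in
Section 3.4.

The proof is based on the {\it holonomy} $T(z)=G(1,z)$ of a curve, where
\begin{equation}\label{eq17}
\prt_\mu G=z\,\Om'(\mu)\,G,\qquad G(0,z)=I,\qquad z\in\mathbb{C}.
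\end{equation}
It does not depend on the parametrization. If uniformly Lipschitz curves converge uniformly, their
holonomies converge, because in the integral form of (\ref{eq17}) the $G$ are equicontinuous and the
$\Om'$ converge weakly. The holonomy is an adiabatic invariant of the Manakov system.

\begin{lemma}
The holonomy $T^\ve_t$ of the curve (\ref{eq11}) satisfies, for all $t\in\mathbb{R}$ and $z>0$,
\begin{equation}\label{eq18}
\|T^\ve_t(z)-T^\ve_0(z)\|\leq2\ve\sqrt{M\mathcal{E}}\,z^2e^{3zM}.
\end{equation}
\end{lemma}

The proof is in Appendix A. For a matrix function $g$ we put
\begin{equation}\label{eq19}
h(g)=\limsup_{z\to+\infty}z^{-1}\ln\|g(z)\|.
\end{equation}
Let $\Lambda^p$ denote the $p$th exterior power. The {\it excess} of a curve is $\Delta=\sum_p\Delta_p$,
where $\Delta_p=Y_p(1)-h(\Lambda^pT)$. The next two lemmas are proved in Appendix B.

\begin{lemma}
For every curve $\Delta_p\geq0$ and $\Delta_N=0$. A regular curve has zero excess.
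\end{lemma}

\begin{lemma}
If two curves $\Om$ and $\tilde\Om$ have the same holonomy, then for all $\mu$ and $\tilde\mu$
\begin{equation}\label{eq20}
\|\tilde\Om(\tilde\mu)-\Om(\mu)\|\leq\max_a|\tilde y_a(\tilde\mu)-y_a(\mu)|+\Delta+\tilde\Delta.
\end{equation}
\end{lemma}

We call a Lipschitz path $y(\mu)$ from $0$ to $\tau$ {\it monotone} if all the differences
$y_p-y_{p+1}$ are non-decreasing. The last lemma is proved in Appendix C.

\begin{lemma}
Every monotone path is the path of mass coordinates of some curve with the same holonomy as $\Om_0$.
\end{lemma}

\noindent{\it Proof of Theorem 2.}
Let $T$ be the holonomy of $\Om_0$. By Lemma 2, $h(\Lambda^pT)=\tau_1+\dots+\tau_p$. Hence the curves
of Lemma 4 have zero excess. Every point of $\mathcal{D}$ lies on a monotone path, for instance on a
broken line with one corner at this point. We define $\omega$ at the point as the corresponding value
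of the curve given by Lemma 4. By Lemma 3 this value does not depend on the choices made, $\omega$ has
the stated Lipschitz bound, and $\omega\circ y^0=\Om_0$.

Fix numbers $n_1\geq\dots\geq n_N$. Every segment in $\mathcal{D}$ with this direction is part of a
monotone path. By the theorems of Rademacher and Fubini, $\sum_an_a\prt_a\omega$ therefore has the
eigenvalues $n_a$ almost everywhere. The direction $(1,\dots,1,0,\dots,0)$ shows that
$\Pi_p=\sum_{a\leq p}\prt_a\omega$ is a projector of rank $p$. The sum of two consecutive such
directions shows that $\Pi_p+\Pi_{p+1}$ has the eigenvalue $2$ with multiplicity $p$, so the projectors
are nested. Their differences $\prt_a\omega$ are then mutually orthogonal projectors of rank one, which
is (\ref{eq14}).

If $\omega_1$ is a $C^2$ solution, its derivatives commute, so the equations
$\prt_aG=z\,(\prt_a\omega_1)G$ are compatible on the convex set $\mathcal{D}$. For each monotone path
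the curve $\omega_1\circ y$ then has holonomy $T$ and mass coordinates $y$. Lemma 3 gives
$\omega_1=\omega$, and (a) is proved.

The masses converge, since $M=\trc\Om_0^\ve(1)$. By Lemma 1 the limit curve $\Om$ has holonomy $T$ for
$z>0$, and hence for all $z$. So the numbers $\Delta_p$ in (b) are its excesses and are non-negative.
The upper bound in (\ref{eq15}) follows from $\Om'\geq0$ and $\Delta_N=0$. Next, with $\Delta_0=0$,
$$
y_p(\mu)-y_{p+1}(\mu)\leq y_p(1)-y_{p+1}(1)=\tau_p-\tau_{p+1}+2\Delta_p-\Delta_{p-1}-\Delta_{p+1}.
$$
Therefore $|y_a-\hat y_a|\leq2\Delta$. Lemma 3, applied to $\Om$ and to a curve of zero excess passing
over $\hat y(\mu)$, gives (c). Finally, (d) follows from (c) and Lemma 2. \hfill$\Box$

\subsection{Two components}

For $N=2$ a curve is described by its trace and by the {\it Stokes curve} $\Gamma=\trc(\Om\bsigma)$,
which is the integral of the mean Stokes vector. Its length $y_1(1)-y_2(1)$ is the polarized mass. Let
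$\Gamma_0(\eta)$, $0\leq\eta\leq\ell=\tau_1-\tau_2$, be the initial Stokes curve parametrized by arc
length. Then
$$
\omega(y)=\frac12\left[(y_1+y_2)I+\Gamma_0(y_1-y_2)\cdot\bsigma\right].
$$
Thus for $\Delta=0$ the axis is frozen in the coordinate $\int^x(n_1-n_2)\,dx'$. For partially
polarized waves this coordinate is different from the mass. The case $\Delta>0$ can also be described
precisely.

\begin{theorem}
Let $N=2$ in Theorem 2, and let $\Gamma$ be the Stokes curve of $\Om$. There are a continuous function
$F:[0,1]\to[0,\ell]$ with $F(0)=0$, $F(1)=\ell$, and an open set $O\subset(0,1)$, such that
$\Gamma=\Gamma_0\circ F$ outside $O$ and $F$ is constant on each component of $O$. Moreover,
\begin{equation}\label{eq21}
|\Gamma(\mu)-\Gamma_0(F(\mu))|\leq\Delta\leq\tau_2\qquad(0\leq\mu\leq1).
\end{equation}
\end{theorem}

So at every time the Stokes curve runs along the whole initial curve, possibly back and forth, and
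leaves it only for loops which return to their point of departure.

\medskip\noindent{\it Proof.}
Let $g_\mu$ and $g^0_\eta$ be the solutions of (\ref{eq17}) for the traceless curves
$\frac12\Gamma\cdot\bsigma$ and $\frac12\Gamma_0\cdot\bsigma$. They have unit determinant, and
$g_1=g^0_\ell$. Put $d(g,\tilde g)=2h(\tilde gg^{-1})$. This function is symmetric and obeys the
triangle inequality. By (\ref{eqB1}) below it is at least the distance between the corresponding points
of the Stokes curves. By (\ref{eqB2}), for two points of the same curve it is at most the length of the
arc between them. Lemma 2 gives $d(I,g_1)=\ell$.

For fixed $z$, the number $2\ln\|\tilde gg^{-1}\|$ is the distance between the cosets of $g^{-1}$ and
$\tilde g^{-1}$ in the hyperbolic space $SL_2(\mathbb{C})/SU(2)$. This distance satisfies Gromov's
four-point inequality with an additive constant \cite[chapter III.H]{bh}. We divide it by $\re z$ and
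let $z\to\infty$ along a ray on which (\ref{eqB1}) holds for all six pairs. For any four of our
functions this gives
\begin{equation}\label{eq22}
d(f_1,f_2)+d(f_3,f_4)\leq\max\{d(f_1,f_3)+d(f_2,f_4),\ d(f_1,f_4)+d(f_2,f_3)\}.
\end{equation}

Define continuous functions $F$ and $H$ by
$$
d(I,g_\mu)=H+F,\qquad d(g_\mu,g_1)=H+\ell-F.
$$
The triangle inequality gives $0\leq F\leq\ell$ and $H\geq0$. The length of $\Gamma$ is $\ell+2\Delta$,
so $H\leq\Delta$. At the end points $H=0$, while $F=0$ and $F=\ell$. Inequality (\ref{eq22}) for
$(g_\mu,g^0_F,I,g_1)$ gives $d(g_\mu,g^0_F)\leq H$. Hence $|\Gamma-\Gamma_0\circ F|\leq H$, which
together with (\ref{eq15}) proves (\ref{eq21}).

If $F(\mu)<F(\mu')$, inequality (\ref{eq22}) for $(g_\mu,g_1,I,g_{\mu'})$ gives
$$
d(g_\mu,g_{\mu'})\geq H(\mu)+H(\mu')+F(\mu')-F(\mu).
$$
The left-hand side is at most a constant times $|\mu-\mu'|$. So $F$ is locally constant on the set
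$O=\{H>0\}$. \hfill$\Box$

\medskip
Two examples show that these results are sharp. In both, $a\not\equiv0$ is smooth and supported in
$[-1,1]$, the packets have velocities $\pm k$ with $k=b/\ve$, and we use the time $\theta=kt$.

First, let the two components be $A_\pm\exp[i(\pm kx-k^2t/2)/\ve]$, with $A_+=2a$ and $A_-=a$ at $t=0$.
Then
$$
(\prt_\theta\pm\prt_x)A_\pm=\frac{i\ve^2}{2b}\,\prt_x^2A_\pm-\frac ib\left(|A_+|^2+|A_-|^2\right)A_\pm.
$$
For $\ve=0$ the solution is smooth and the moduli $|A_\pm|$ are simply translated. For fixed $b$,
Gronwall's inequality in $H^1$ shows that the difference from this solution tends to zero with $\ve$ on
$0\leq\theta\leq2$. This remains true if $b\to0$ slowly enough, and then $\ve^2\mathcal{E}\to0$. The
curve $\Gamma_0$ is a segment of length $3\|a\|_2^2$. At $\theta=2$ the packets have separated, and
$\Gamma$ begins by running the distance $\|a\|_2^2=\tau_2$ in the opposite direction. Hence loops do
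occur, and both bounds in (\ref{eq21}) are attained.

Second, let $\psi(x,0)=a(x+2)u_+e^{ikx/\ve}+a(x-2)u_-e^{-ikx/\ve}$, where the unit vectors $u_\pm$ are
neither parallel nor orthogonal and $b$ is large and fixed. In the time $\theta$ the cubic term has the
coefficient $1/b$. It is locally Lipschitz in the norm $\|\psi\|_2+\|\hat\psi\|_1$, where $\hat\psi$ is
the Fourier transform. This norm is bounded on the data and is preserved by the linear flow. So for
$\theta\leq4$ the solution stays within $O(1/b)$ of the linear one, in which the packets change places.
Up to errors $O(1/b)+o(1)$, this reverses the order of the two non-commuting factors
$\exp(\|a\|_2^2u_\pm u_\pm^\dagger)$ in $T(1)$. Thus the holonomy need not be conserved if
$\ve^2\mathcal{E}$ is merely bounded.

\subsection{Three and more components}

Where $\omega$ is smooth, we write $\prt_a\omega=u_au_a^\dagger$ and $A_{ab}=u_a^\dagger du_b$. The
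off-diagonal entries of the identity $d(d\omega)=0$ are $A_{ab}\wedge d(y_a-y_b)=0$. Hence
$A_{ab}=q_{ab}\,d(y_a-y_b)$ with $q_{ba}=q_{ab}^*$. The identity $dA+A\wedge A=0$ then gives
$dA_{aa}=0$, so the phases of the $u_a$ can be chosen to make $A_{aa}=0$. Its remaining entries are the
Darboux--Egoroff equations
\begin{equation}\label{eq23}
\prt_cq_{ab}=q_{ac}q_{cb}\quad(a,b,c\ \mbox{distinct}),\qquad \sum_{c=1}^N\prt_cq_{ab}=0.
\end{equation}
For $N=3$, in the variables $\xi=y_1-y_2$ and $\eta=y_2-y_3$, they read
\begin{equation}\label{eq24}
\prt_\eta q_{12}=-q_{13}q_{23}^*,\qquad \prt_\xi q_{23}=q_{12}^*q_{13},\qquad
(\prt_\eta-\prt_\xi)q_{13}=q_{12}q_{23}.
\end{equation}
This is the three-wave resonant interaction system with constant coefficients. By Theorem 2 it governs
the polarization of a three-component field, with the integrated differences of populations playing the
roles of space and time.

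In contrast with (\ref{eq10}), these modulations cannot be described by Riemann invariants. Suppose
that (\ref{eq9}) is closed by any first-order quasilinear system for $U(N)$-invariant parameters, which
determine the $n_a$ and $j_a$. Consider a state with $c_{12}\neq c_{23}$, so that $c_{13}$ lies
strictly between these two velocities. Let $E_{ab}$ be the plane of infinitesimal rotations mixing
$u_a$ and $u_b$. The characteristic matrix acts on it as multiplication by $c_{ab}$. The Lie brackets
of vector fields in $E_{12}$ and $E_{23}$ generate $E_{13}$.

Let $r$ be a Riemann invariant with velocity $v$. Then $dr$ annihilates $E_{ab}$ wherever
$v\neq c_{ab}$. If $v\neq c_{13}$ at the given state, $dr$ annihilates $E_{13}$ there. If $v=c_{13}$,
then $dr$ annihilates $E_{12}$ and $E_{23}$ in a neighbourhood, and so again annihilates $E_{13}$.
Hence Riemann invariants cannot form a system of coordinates near this state.

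\section{Conclusion}

We have obtained the complete set of modulation equations for the orientation of the polarization in
the Manakov system. Their weak form (\ref{eq7}) holds for all limits of solutions of bounded energy.
For the general density--polarization wave they give two Riemann invariants with the velocity
(\ref{eq6}), which extends and corrects the last modulation equation of \cite{kamch14}. For localized
data, Theorems 2 and 3 express the polarization at any time through the initial data and the current
populations, with a controlled error. The equations for $N\geq3$ show that the modulation system of an
integrable equation need not be diagonalizable, although it reduces to another integrable system. The
evolution of the populations in the unstable regime, which also decides whether the excess $\Delta$
vanishes, remains open.

\appendix

\section*{Appendix A}
\setcounter{section}{1}

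We prove Lemma 1. Equation (\ref{eq1}) is the compatibility condition \cite{manakov} of
$\ve\Psi_x=\mathbb{U}\Psi$ and $\ve\Psi_t=\mathbb{V}\Psi$, where
\begin{equation}\label{eqA1}
\mathbb{U}=\left(\begin{array}{cc}-\kappa&\psi^\dagger\\ \psi&0\end{array}\right),\qquad
\mathbb{V}=\frac i2\left(\begin{array}{cc}\rho-\kappa^2&\kappa\psi^\dagger-\ve\psi_x^\dagger\\
\kappa\psi+\ve\psi_x&-Q\end{array}\right).
\end{equation}
Take $\kappa=1/(\ve z)$ with $z>0$, and a constant unit vector $w_0\in\mathbb{C}^N$. Let
$\Psi=(\ve zv,w)^T$ be the Jost solution of the first equation which tends to $(0,w_0)^T$ as
$x\to-\infty$. The function $\ve\Psi_t-\mathbb{V}\Psi$ solves the same equation and tends to zero at
$-\infty$, so it vanishes. Letting $x\to+\infty$, we see that $w(+\infty)$ does not depend on $t$.

With $f=\psi^\dagger w$, the equations for $v$ and $w$ are
\begin{equation}\label{eqA2}
\ve^2z\,v_x=f-v,\qquad w_x=z\psi v=zQw+z\psi(v-f).
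\end{equation}
Thus $v$ is the convolution of $f$ with a positive kernel of unit integral supported on $x>0$. It
follows that
$$
\int_{-\infty}^x|v|^2\,dx'\leq\int_{-\infty}^x|f|^2\,dx',\qquad \|v-f\|_2\leq\ve^2z\|f_x\|_2.
$$
Since $(|w|^2)_x=2z\,\re(f^*v)$, we have $|w|^2\leq1+2z\int_{-\infty}^x\rho|w|^2\,dx'$, and hence
$|w|\leq e^{zM}$. Now $f_x=\psi_x^\dagger w+z\rho v$ and $\|\rho\|_\infty\leq\sqrt M\,\|\psi_x\|_2$, so
$$
\|f_x\|_2\leq(1+zM)e^{zM}\|\psi_x\|_2\leq e^{2zM}\sqrt{\mathcal{E}}/\ve.
$$
The propagator of $w_x=zQw$ has norm at most $e^{zM}$, and over the whole line it equals $T^\ve_t(z)$.
Duhamel's formula for (\ref{eqA2}) gives
$$
|w(+\infty)-T^\ve_t(z)w_0|\leq ze^{zM}\sqrt M\,\|v-f\|_2\leq\ve\sqrt{M\mathcal{E}}\,z^2e^{3zM}.
$$
Using this at the times $t$ and $0$, we obtain (\ref{eq18}).

\appendix
\section*{Appendix B}
\setcounter{section}{2}

We use two classical facts \cite[sections 6.2 and 7.2]{boas}. Let $f\not\equiv0$ be a scalar entire
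function of exponential type with $|f|\leq1$ on the imaginary axis. Then $|f(z)|\leq e^{h(f)\re z}$ for
$\re z\geq0$ (Phragm\'en--Lindel\"of). Also, $\ln|f(z)|/\re z\to h(f)$ along almost every ray in the
right half-plane (Ahlfors--Heins \cite{ah}).

The entire matrix functions $g$ of exponential type which are unitary on the imaginary axis and satisfy
$g(0)=I$ form a group. The solutions of (\ref{eq17}) and their exterior powers are functions of this
kind. Applying the two facts to matrix elements, we get
\begin{equation}\label{eqB1}
g'(0)\leq h(g)I,\qquad \frac{\ln\|g(z)\|}{\re z}\to h(g)\quad\mbox{along almost every ray}.
\end{equation}
The first relation follows by expanding $\|g(z)\|\leq e^{h(g)z}$ for small $z>0$, since $g'(0)$ is
Hermitian. For a solution of (\ref{eq17}), the derivative at $z=0$ is $\Om(\mu)$.

\medskip\noindent{\it Proof of Lemma 2.}
The largest eigenvalue of the operator induced by $\Om'$ on the $p$th exterior power is $Y_p'$. Hence,
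for $\mu\leq\mu'$ and $\zeta=\re z\geq0$,
\begin{equation}\label{eqB2}
\|\Lambda^p\left(G(\mu',z)G(\mu,z)^{-1}\right)\|\leq e^{\zeta[Y_p(\mu')-Y_p(\mu)]},
\end{equation}
with equality for $p=N$. This gives $\Delta_p\geq0$ and $\Delta_N=0$.

For a regular curve let $u$ be the absolutely continuous unitary matrix of eigenvectors. The function
$X=e^{-zY_p}\Lambda^p(u^\dagger G)$ satisfies $X'=(-zD+K)X$. Here $K$ is anti-Hermitian, integrable and
independent of $z$. The matrix $D$ is diagonal, its first entry is zero, and the others are at least
$n_p-n_{p+1}$, which is positive almost everywhere. For $z>0$ the Duhamel series in $K$ is dominated by
the series for $\exp\int\|K\|\,d\mu$. As $z\to+\infty$, each factor $\exp(-z\int_\mu^{\mu'}D)$ with
$\mu<\mu'$ tends to the projector on the first basis vector. So $X(1)X(0)^{-1}$ tends to this projector
multiplied by $\exp\int K_{11}\,d\mu$, which has modulus one. Therefore $h(\Lambda^pT)=Y_p(1)$.
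\hfill$\Box$

\medskip\noindent{\it Proof of Lemma 3.}
Put $g=G(\mu,\cdot)$ and $\tilde g=\tilde G(\tilde\mu,\cdot)$, and write $y_p$, $Y_p$ for the values at
$\mu$. Let $z\to\infty$ along a ray on which (\ref{eqB1}) holds for $\tilde gg^{-1}$ and for all
$\Lambda^pT$. Let $B=(v_1,\dots,v_N)$ be a unitary matrix of right singular vectors of $T(z)$, arranged
by decreasing singular values. By (\ref{eqB2}),
\begin{equation}\label{eqB3}
|gv_1\wedge\dots\wedge gv_p|\leq e^{\zeta Y_p}.
\end{equation}
Put $g_2=Tg^{-1}$. In terms of singular values one has
$$
|Tv_p\wedge\dots\wedge Tv_N|=\frac{|\det T|}{\|\Lambda^{p-1}T\|},\qquad
\|\Lambda^{N-p+1}g_2^{-1}\|=\frac{\|\Lambda^{p-1}g_2\|}{|\det g_2|}.
$$
Since $g=g_2^{-1}T$, these identities and (\ref{eqB2}) give, with $Y_0=\Delta_0=0$,
\begin{equation}\label{eqB4}
|gv_p\wedge\dots\wedge gv_N|\leq|\det g|\,e^{\zeta[\Delta_{p-1}-Y_{p-1}+o(1)]}.
\end{equation}
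Koteljanskii's inequality \cite[section 7.8]{hj} states that the principal minors of a positive
definite matrix satisfy $m_{\alpha\cup\beta}\,m_{\alpha\cap\beta}\leq m_\alpha m_\beta$. We apply it to
the Gram matrix of the vectors $gv_a$, with $\alpha=\{1,\dots,p\}$ and $\beta=\{p,\dots,N\}$. It shows
that $|\det g|\,|gv_p|$ is at most the product of (\ref{eqB3}) and (\ref{eqB4}), that is,
$$
|gv_p|\leq e^{\zeta[y_p+\Delta_{p-1}+o(1)]}.
$$
Hence the $p$th column of $W=gB\exp(-\zeta\,\mathrm{diag}\,y)$ has norm at most
$e^{\zeta[\Delta_{p-1}+o(1)]}$, and $|\det W|=1$. By Cramer's rule and Hadamard's inequality, both
$\|W\|$ and $\|W^{-1}\|$ are at most $e^{\zeta[\Delta+o(1)]}$.

The same argument applies to $\tilde g$ with the same matrix $B$. Therefore
$$
\tilde gg^{-1}=\tilde W\exp[\zeta\,\mathrm{diag}(\tilde y-y)]\,W^{-1},\qquad
h(\tilde gg^{-1})\leq\max_a(\tilde y_a-y_a)+\Delta+\tilde\Delta.
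$$
The derivative of $\tilde gg^{-1}$ at $z=0$ is $\tilde\Om(\tilde\mu)-\Om(\mu)$, so (\ref{eqB1}) bounds
this matrix from above. Interchanging the two curves completes the proof of (\ref{eq20}). \hfill$\Box$

\appendix
\section*{Appendix C}
\setcounter{section}{3}

We prove Lemma 4. Adding $\varphi(\mu)I$ to a curve adds $\varphi$ to all its mass coordinates and
multiplies its holonomy by $e^{z\varphi(1)}$. We may therefore assume that $y^0_N=y_N=0$. All curves
below then have non-negative derivative. We parametrize them, and the path $y$, proportionally to the
trace, which makes them uniformly Lipschitz. The original parametrization of $y$ is restored at the end
by composition.

We have $\Om_0'=\sum_{p<N}(y_p^0-y_{p+1}^0)'\,\Pi_p$, where $\Pi_p(\mu)$ is the projector on the first
$p$ eigenvectors. Approximate each $\Pi_p$ in $L^1$ by a step function whose values are projectors of
rank $p$. Form a polygon by adding an edge, equal to $\delta$ times the current value of this step
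function, whenever $y^0_p-y^0_{p+1}$ reaches a positive multiple of $\delta$. Letting $\delta\to0$ and
refining the step functions, we obtain polygons which converge uniformly to $\Om_0$. Their holonomies
are products of factors $e^{z\delta\Pi}$ and converge to $T$. The number of factors of rank $p$ is the
integer part of $(\tau_p-\tau_{p+1})/\delta$.

The ranks of two adjacent factors can be exchanged. Indeed, by Jordan's lemma on two projectors $\Pi$
and $\Pi'$, the space is the orthogonal sum of an invariant subspace on which they commute and of
invariant planes on which both have rank one. Interchange $\Pi$ and $\Pi'$ on the first subspace and
leave them unchanged on the planes. This interchanges their ranks and does not alter
$e^{z\delta\Pi}e^{z\delta\Pi'}$.

Consequently the ranks can be put in any order without changing the holonomy. We choose the order in
which the prescribed differences $y_p-y_{p+1}$ reach the multiples of $\delta$. The mass coordinates of
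the new polygons then converge uniformly to $y$. A subsequence of these polygons converges to a curve
$\Om$ with holonomy $T$.

The sum $\sigma_p$ of the $p$ largest eigenvalues is a sublinear function of a Hermitian matrix.
Passing to the limit from the polygons, we therefore get
$$
\sigma_p\left(\Om(\mu')-\Om(\mu)\right)\leq Y_p(\mu')-Y_p(\mu)\qquad(\mu\leq\mu'),
$$
where $Y_p$ refers to the prescribed path. Hence $\sigma_p(\Om')\leq Y_p'$ almost everywhere. On the
other hand, Lemma 2 applied to $\Om$ and to $\Om_0$ gives
$$
\int_0^1\sigma_p(\Om')\,d\mu\geq h(\Lambda^pT)=\tau_1+\dots+\tau_p=Y_p(1).
$$
So $\sigma_p(\Om')=Y_p'$ almost everywhere for every $p$, and $\Om$ has the mass coordinates $y$.

\end{document}
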